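\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of the preservation theorems for\\ balanced extensions of the Solovay model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive Zapletal's four preservation theorems for balanced forcing from one Baire category principle, and I simplify the proof that ZF+DC separates the chromatic numbers of rational distance graphs in consecutive dimensions.
\end{abstract}

\section{Introduction}

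In \cite{z1}, Zapletal axiomatized the Solovay model by means of a ternary independence relation $\downarrow$. In the sequel \cite{z2}, he rebuilt the theory of balanced forcing \cite{gst} on these axioms and proved a preservation theorem for each of four variants of $\downarrow$. This paper reaches the same theorems by a shorter route. I collect them in one statement, whose terms are defined in the sections below.

\begin{theorem}[Zapletal]
\label{main}
Assume the geometric axiomatization of the Solovay model.
\begin{enumerate}
\item Let $d\geq 1$ and let $L$ be a distributive Artinian lattice of rank $\leq d$. In cofinally $\perp^L$-balanced extensions, each nonmeager subset of $\R^{d+1}$ realizes all sufficiently small positive distances.
\item In cofinally $\perp^1$-balanced extensions, the same holds for each nonmeager subset of $\R^2$.
\item In cofinally $\perp^0$-balanced extensions, each set invariant under a generically turbulent Polish group action is meager or comeager.
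\item Let $k\geq 3$. In cofinally $\perp^{<k}$-balanced extensions, each product of $k$ nonmeager subsets of a Polish group has nonempty interior.
\end{enumerate}
\end{theorem}

\noindent Item (1) is printed in \cite{z2} with ``co-meager'', but it is the stronger nonmeager form that is argued and applied there. Its application was first obtained in \cite{zd}:

\begin{corollary}[Zapletal]
\label{maincor}
Let $d\geq 1$. Relative to an inaccessible cardinal, there is a model of ZF+DC in which the rational distance graph is countably chromatic on $\R^d$ but not on $\R^{d+1}$.
\end{corollary}

The framework, the interpolation lemma for $\downarrow$, the idea of duplicating a generic point of a sphere, and the design of the coloring poset all come from \cite{zk, zd, z2}. The savings are the following.

Section~\ref{basics} isolates one transfer theorem, which replaces the four forcing arguments of \cite{z2}. Section~\ref{lattices} proves (1). The proofs in \cite{zk, zd, z2} attach an irreducible element to every subset of an index set and then search among the subsets for a long descending chain. I build a single chain greedily and use the first place where it stalls. This resembles Kronecker's argument that $n+1$ equations suffice to define an algebraic set in $n$-space. Section~\ref{coloring} obtains the corollary from a Gram matrix computation, with no real closed fields and no imported coloring theorem. Section~\ref{placid} shows that (2) is the rank one case of the argument for (1), so the theory of bounded local generation in \cite{z2} is not needed. It also proves (3), with Pettis's lemma in place of walks through generic points. Section~\ref{arity} reads off (4). I do not revisit the other examples and corollaries of \cite{z2}.

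Unless stated otherwise, I work under the axioms listed in Section~\ref{appendix}, where all their consequences used here are proved. The only result taken from the work above without proof is that the Solovay model satisfies the axioms \cite{z1}. It is needed just for the corollary. The classical facts on Baire category are in \cite{kechris}.

The class $\OD_x$ consists of the sets definable from ordinals and a set $x$ of ordinals, and $\HOD_x$ is its hereditary part. Juxtaposition codes tuples; as in \cite{z2}, different codings of a tuple are not distinguished. A point of a Polish space is \emph{generic over $x$} if it lies in no meager $\OD_x$ set. Open subsets of a poset are the downward closed ones.

\section{Balanced forcing: basics}
\label{basics}

Only two of the demands that \cite{z2} places on independence relations matter here.

\begin{definition}
Let $k\geq 2$. A class relation $\perp_x\langle y_1,\dots,y_k\rangle$ on sets of ordinals is an \emph{independence relation} if, for each $x$ from which it is definable,
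\begin{enumerate}
\item[(I1)] $y\ind{x}z$ implies $\perp_x\langle y,z,x,\dots,x\rangle$;
\item[(I2)] if $\perp_x\bar y$ and $z\ind{xy_i}\langle y_j\colon j\neq i\rangle$, then $\perp_x$ still holds after $y_i$ is replaced with $y_iz$.
\end{enumerate}
For $k=2$, I write $y_1\perp_xy_2$.
\end{definition}

\begin{definition}
Suppose that $\perp$ and a poset $P$ are definable from $x$ and ordinals. A nonempty open set $O\subseteq P$ in $\OD_x$ is \emph{$\perp$-balanced over $x$} if conditions $p_i\in O\cap\OD_{xy_i}$ ($1\leq i\leq k$) have a common lower bound whenever $\perp_x\bar y$. The poset is \emph{cofinally $\perp$-balanced} if for all $p\in P$ and $x_0$ there are $x$ with $x_0\in\OD_x$ and a set $O$ of conditions below $p$ which is $\perp$-balanced over $x$.
\end{definition}

\begin{proposition}[\cite{z2}]
\label{meet}
Let $O$ be $\perp$-balanced over $x$. If $\perp_x\bar y$, then any nonempty open sets $O_i\subseteq O$ with $O_i\in\OD_{xy_i}$ have a common element. In particular, if $y\ind{x}z$, then a nonempty open subset of $O$ in $\OD_{xy}$ meets any such set in $\OD_{xz}$.
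\end{proposition}

\begin{proof}
For each $i$ in turn, Proposition~\ref{facts}(1) gives $z_i$, independent over $xy_i$ from the other current entries, such that $O_i$ has an element in $\OD_{xy_iz_i}$. Replace $y_i$ with $y_iz_i$, using (I2). At the end, the chosen elements have a common lower bound by balance. For the last sentence use (I1), with $O_i=O$ for $i>2$.
\end{proof}

\noindent Taking $y=z=x$ shows that the conditions in $O$ all decide each statement with parameters in $\OD_x$, and in the same way. Hence a cofinally $\perp$-balanced poset adds no reals. Up to isomorphism, it therefore adds no Polish spaces, Polish groups or continuous actions. The old spaces acquire no new points or open sets, and each new meager set is covered by an old one.

\begin{definition}
A set $A$ is \emph{thick} in a nonempty open set $U$ if it is nonmeager in every nonempty open subset of $U$. A \emph{$\perp$-configuration} is a tuple of continuous open maps $\pi_i\colon Z\to Y_i$ ($1\leq i\leq k$) between Polish spaces such that $\perp_x\langle\pi_1(z),\dots,\pi_k(z)\rangle$ holds for all $z\in Z$ generic over $x$. This is required for all $x$ with $x_0\in\OD_x$, for some fixed $x_0$.
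\end{definition}

\begin{theorem}[Transfer]
\label{transfer}
The following hold in every cofinally $\perp$-balanced extension.
\begin{enumerate}
\item Each nonmeager subset of a Polish space is thick in some nonempty open set.
\item Let $\langle\pi_i\rangle$ be a $\perp$-configuration of the ground model, and let $A_i\subseteq Y_i$ be thick in $U_i$. If $\bigcap_i\pi_i^{-1}U_i\neq\emptyset$, then $\bigcap_i\pi_i^{-1}A_i\neq\emptyset$.
\end{enumerate}
\end{theorem}

\noindent Item (1) needs a proof because no choice is assumed in the extension.

\begin{proof}
In both parts, start with a condition forcing the hypotheses. Below it, take a set $O$ which is $\perp$-balanced over some $x$ defining all names and ground model objects involved. For a name $\tau$ for a subset of a Polish space, let
\[\tau^O=\{y\colon\exists q\in O\ \ q\Vdash\check y\in\tau\}.\]
This set is in $\OD_x$, and every condition in $O$ forces $\tau\subseteq\tau^O$.

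(1) If $\tau$ is forced to be nonmeager, then $\tau^O$ is nonmeager, so it is comeager in some nonempty open set $U$. I claim that $\tau$ is forced by $O$ to be thick in $U$. Otherwise some $q\in O$ forces $\tau\cap U'\subseteq M$, where $U'\subseteq U$ is nonempty open and $M$ is a ground model meager set. Choose $z$ with $q\in\OD_{xz}$, and a point $y\in(U'\cap\tau^O)\setminus M$ generic over $xz$. Then $y\ind{x}z$ by Proposition~\ref{generic}(4). By Proposition~\ref{meet}, some condition below $q$ forces $\check y\in\tau$, which is impossible.

(2) If $\tau_i$ is forced to be thick in $U_i$, then $\tau_i^O$ is thick in $U_i$, so it is comeager there by the Baire property. Take $z\in\bigcap_i\pi_i^{-1}U_i$ generic over $x$. Each point $y_i=\pi_i(z)$ is generic, so it lies in $\tau_i^O$. Thus the open sets $\{q\in O\colon q\Vdash\check y_i\in\tau_i\}\in\OD_{xy_i}$ are nonempty. Since $\perp_x\bar y$, they have a common element, and it forces $\check z\in\bigcap_i\pi_i^{-1}\tau_i$.
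\end{proof}

\noindent To prove Theorem~\ref{main}, it remains to exhibit suitable configurations.

\section{Interpolation in Artinian lattices}
\label{lattices}

\subsection{$\perp^L$ definition}

Lattices in this paper have a largest element $1$. A lattice is \emph{Artinian} if it has no infinite strictly descending sequence. A nonzero element $t$ is \emph{irreducible} if $t\leq a\vee b$ implies $t\leq a$ or $t\leq b$. The \emph{rank} is at most $d$ if there is no chain of $d+2$ irreducible elements. This is the convention for Krull dimension, under which the algebraic subsets of $\R^d$ form a lattice of rank $d$.

In a distributive Artinian lattice, each element $w$ is the join of finitely many maximal irreducible elements below it, its \emph{components}. Every irreducible element below $w$ is below a component. If the lattice and $w$ are in $\OD_y$, then so is each component, by Proposition~\ref{facts}(4).

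\begin{definition}
Let $L\in\OD_x$ be an Artinian lattice. Then $y_1\perp^L_xy_2$ means that between any two comparable elements, one in $L\cap\OD_{xy_1}$ and the other in $L\cap\OD_{xy_2}$, there lies an element of $L\cap\OD_x$, an \emph{interpolant}.
\end{definition}

\noindent This is an independence relation. Indeed, (I1) is Proposition~\ref{facts}(2). For (I2), let $y_1\perp^L_xy_2$ and $z\ind{xy_1}y_2$, and let $u\in\OD_{xy_1z}$ and $w\in\OD_{xy_2}$ be comparable. By (I1) over $xy_1$, some $v\in\OD_{xy_1}$ lies between them. Now interpolate between $v$ and $w$.

\subsection{$\perp^L$-independent extensions}

\begin{proposition}
\label{sphere}
Let $d\geq1$ and $n=d+1$, and let $C\subset\R^n$ be the sphere of radius $\delta>0$ about the origin. Let $L$ be a distributive Artinian lattice of rank $\leq d$, and suppose $L,\delta\in\OD_x$. If $\langle g,c\rangle\in\R^n\times C$ is generic over $x$, then $g\perp^L_xg+c$.
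\end{proposition}

\begin{proof}
The homeomorphism $\langle g,c\rangle\mapsto\langle g+c,-c\rangle$ exchanges the roles of the two points. So it suffices to interpolate between $u\leq F(g+c)$, where $u\in L\cap\OD_{xg}$ and $F\colon\R^n\to L$ is an $\OD_x$ function. Interpolants for the components of $u$ can be joined, so assume that $u$ is irreducible.

Suppose that there is no interpolant. Let $D$ be the set of all $c'\in C$ such that $u\leq F(g+c')$ with no interpolant in $\OD_x$. It is in $\OD_{xg}$ and contains $c$, so it is nonmeager. Choose $\langle c_1,\dots,c_n\rangle\in D^n$ generic in $C^n$ over $xg$, and let $h_i=g+c_i$.

The tuple $\bar h\in(\R^n)^n$ is generic over $x$. To see this, note that $\langle g,\bar c\rangle\mapsto\bar h$ is a smooth map between manifolds of dimension $n^2$. If a tangent vector $\langle\dot g,\dot c_1,\dots,\dot c_n\rangle$ is in the kernel of its derivative, then $\dot g=-\dot c_i$ is orthogonal to $c_i$ for every $i$. So the derivative is invertible on the dense open set where the $c_i$ are linearly independent. The map is open on that set, and Proposition~\ref{generic}(2,3) applies.

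Now let $t_0$ be a component of $1$ above $u$. For $1\leq i\leq n$, let
\[t_i\text{ be a component of }t_{i-1}\wedge F(h_i)\text{ above }u.\]
Then $t_i\in\OD_{xh_1\dots h_i}$. The chain $t_0\geq\dots\geq t_n$ has $d+2$ terms, so $t_{i-1}=t_i$ for some $i$, and therefore
\[u\leq t_{i-1}\leq F(h_i).\]
By genericity, $h_i\ind{x}h_1\dots h_{i-1}$. So Proposition~\ref{facts}(2) puts an element of $\OD_x$ between $t_{i-1}$ and $F(h_i)$. This contradicts $c_i\in D$.
\end{proof}

\subsection{$\perp^L$ consistency results}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Theorem~\ref{transfer}(1), a nonmeager set $A\subseteq\R^{d+1}$ in the extension is thick in some open ball $U$. Let $\delta>0$ be less than the diameter of $U$, so that $U$ contains two points at distance $\delta$. By Proposition~\ref{sphere}, the maps $\langle g,c\rangle\mapsto g$ and $\langle g,c\rangle\mapsto g+c$ form a $\perp^L$-configuration. By Theorem~\ref{transfer}(2), $A$ also contains two points at distance $\delta$.
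\end{proof}

\section{Balanced forcing: the coloring poset}
\label{coloring}

Fix $d\geq1$. Two points of $\R^d$ are \emph{neighbors} if their distance is a positive rational. A \emph{coloring} is a partial function on $\R^d$ that gives neighbors different values. In this section, a \emph{ball} is a closed ball with rational center and positive rational radius.

\begin{proposition}
\label{gram}
If $K$ is a subfield of $\R$ and $v\in\R^d\setminus K^d$, then $v$ is not in the closure of the set of its neighbors in $K^d$.
\end{proposition}

\begin{proof}
Otherwise $v$ is in the affine span of those neighbors. Write $v-u_0=\sum_{j=1}^m\lambda_j(u_j-u_0)$, where $u_0,\dots,u_m\in K^d$ are affinely independent neighbors of $v$. For each $j$,
\[2(v-u_0)\cdot(u_j-u_0)=|v-u_0|^2+|u_j-u_0|^2-|v-u_j|^2\in K.\]
So the $\lambda_j$ solve a linear system over $K$ whose matrix is the invertible Gram matrix of the vectors $u_j-u_0$. Hence they lie in $K$, and $v\in K^d$.
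\end{proof}

\noindent Komj\'ath's theorem \cite{komjath} follows by a finite support argument of a kind going back to Erd\H os and Kakutani \cite{ek}.

\begin{corollary}[ZFC]
\label{zfc}
There is a total coloring $\R^d\to\omega$.
\end{corollary}

\begin{proof}
Fix a transcendence basis $B$ of $\R$. Let $s(v)$ be the least finite subset of $B$ over which the coordinates of $v$ are algebraic. For each $b\in s(v)$, apply Proposition~\ref{gram} to the field of reals algebraic over $B\setminus\{b\}$. This gives a ball $U(v)\ni v$ such that $s(v)\subseteq s(u)$ for all neighbors $u\in U(v)$ of $v$. So neighbors with the same ball have the same value of $s$. The fibers of $s$ are countable; choose $m\colon\R^d\to\omega$ injective on each fiber. Then $v\mapsto\langle U(v),m(v)\rangle$ is a coloring with countable range.
\end{proof}

\begin{definition}
A \emph{color} is a pair consisting of a ball and a natural number; a point \emph{lies in} the color if it lies in the ball. A condition in $P_d$ is a coloring $p$, defined on $K^d$ for some countable subfield $K\subset\R$, such that each $p(v)$ is a color in which $v$ lies. Say that $q$ \emph{respects} $p$ if
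\begin{itemize}
\item $p$ and $q$ agree on their common domain, and
\item for $v\in\dom(q)\setminus\dom(p)$, no neighbor of $v$ in $\dom(p)$ lies in $q(v)$.
\end{itemize}
Let $q\leq p$ if $q$ extends and respects $p$.
\end{definition}

\noindent The relation $\leq$ is transitive, and the union of a descending sequence of conditions is a lower bound of it. Thus $P_d$ is $\sigma$-closed.

\begin{proposition}
\label{amalgam}
Let $a$ be a finite set of conditions that respect each other. Let $K\subset\R$ be a countable field such that $K^d$ includes their domains, and let $f\colon K^d\to\omega$ be a coloring. Then $a$ has a lower bound with domain $K^d$ which is definable from $a$ and $f$.
\end{proposition}

\begin{proof}
Extend $\bigcup a$ to $r$ by giving each remaining point $v\in K^d$ the color $\langle B,f(v)\rangle$. Here $B$ is the first ball containing $v$ and no neighbor of $v$ from $\dom(\bigcup a)$; it exists by Proposition~\ref{gram}. Then $r$ respects every $p\in a$.

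To see that $r$ is a coloring, let $u,v$ be neighbors. If both are new, then $f$ separates them. If $u\in\dom(p)$ with $p\in a$, then either $v\in\dom(p)$ as well, or $u$ lies in $r(u)$ but not in $r(v)$.
\end{proof}

\noindent One may always take $f$ to be injective. So finitely many conditions that respect each other have a common lower bound, and the union of a generic filter is a total coloring of $\R^d$.

\begin{proposition}
\label{balanced}
$P_d$ is cofinally $\perp^L$-balanced, where $L$ is the lattice of algebraic subsets of $\R^d$.
\end{proposition}

\begin{proof}
Let $p\in P_d\cap\OD_x$. The field $K=\R\cap\OD_x$ is well-orderable, hence countable, and $\dom(p)\subseteq K^d$ by Proposition~\ref{facts}(4). Corollary~\ref{zfc}, applied in $\HOD_x$, and Proposition~\ref{amalgam} give a condition $\bar p\leq p$ in $\OD_x$ with domain $K^d$. I claim that $\{q\colon q\leq\bar p\}$ is $\perp^L$-balanced over $x$.

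Let $y_1\perp^L_xy_2$, and let $q_i\leq\bar p$ be in $\OD_{xy_i}$, so that $\dom(q_i)\subseteq\OD_{xy_i}$. By symmetry, it suffices to show that $q_2$ respects $q_1$. Interpolation between equal singletons shows that the common domain is $K^d$, where both conditions equal $\bar p$.

Suppose that $v\in\dom(q_2)\setminus K^d$ has a neighbor $u\in\dom(q_1)$ lying in $q_2(v)$. The sphere $S$ about $v$ through $u$ has rational radius, so it is in $\OD_{xy_2}$. There is therefore an algebraic set $T\in\OD_x$ with $\{u\}\subseteq T\subseteq S$. The intersection of $T$ with the ball of $q_2(v)$ is a nonempty compact $\OD_x$ set, so its lexicographically least point is in $K^d$. That point is a neighbor of $v$ lying in $q_2(v)$, contrary to $q_2\leq\bar p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Force with $P_d$ over the Solovay model. Since $P_d$ is $\sigma$-closed, DC is preserved, and the generic filter colors $\R^d$ with countably many colors. The lattice of algebraic subsets of $\R^d$ is distributive. It is Artinian of rank $d$ because $\R[X_1,\dots,X_d]$ is Noetherian of Krull dimension $d$. Any partition of $\R^{d+1}$ into countably many pieces has a nonmeager piece. By Proposition~\ref{balanced} and Theorem~\ref{main}(1), that piece realizes a positive rational distance.
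\end{proof}

\section{Placidity and OD-placidity}
\label{placid}

\subsection{$\perp^0$ and $\perp^1$ definitions}

\begin{definition}
Write $y_1\perp^1_xy_2$ if $\OD_{xy_1}\cap\OD_{xy_2}=\OD_x$. Write $y_1\perp^0_xy_2$ if the same equality holds with $\HOD$ in place of $\OD$.
\end{definition}

\noindent Both are independence relations, by Proposition~\ref{facts}(3). It gives (I1) directly. For (I2), it shows that $z\ind{xy_1}y_2$ implies $\OD_{xy_1z}\cap\OD_{xy_2}\subseteq\OD_{xy_1}$, and then the same inclusion holds for the hereditary parts.

For an infinite ordinal $\alpha$, let $\Lambda_\alpha\in\OD$ be the lattice consisting of $V_\alpha$ and its finite subsets. It is distributive and Artinian of rank one. Interpolating between equal singletons shows that $y_1\perp^1_xy_2$ holds whenever $y_1\perp^{\Lambda_\alpha}_xy_2$ holds for all $\alpha$. (Finite sets are used for a similar purpose in \cite{zk}.)

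\subsection{$\perp^0$-independent extensions}

Let a Polish group $G$ act continuously on a Polish space $Y$. For an open neighborhood $W$ of the unit and a nonempty open set $U\subseteq Y$, let $E_{WU}$ be the equivalence relation on $U$ generated by the pairs $\langle y,hy\rangle\in U^2$ with $h\in W$. A generically turbulent action \cite{hjorth} has the following two properties, and I use no others:
\begin{enumerate}
\item[(T1)] some orbit is dense;
\item[(T2)] every relation $E_{WU}$ has a somewhere dense class.
\end{enumerate}
The definition in \cite{z2} mentions only (T2). Property (T1) is used tacitly there, and it is necessary: consider the trivial action on two points. The next proposition goes back to \cite[Theorem 3.2.2]{gst}.

\begin{proposition}
\label{turbulent}
Assume (T2), with the action in $\OD_x$. If $\langle g,y\rangle\in G\times Y$ is generic over $x$, then $y\perp^0_xgy$.
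\end{proposition}

\begin{proof}
Otherwise, an $\in$-minimal counterexample is a subset of $\HOD_x$ which lies in $\OD_{xy}\cap\OD_{x,gy}$ but not in $\OD_x$. So there are $\OD_x$ functions $F_1,F_2$ on $Y$, whose values are subsets of $\HOD_x$, and a nonempty basic open box $V\times U$ such that
\[F_1(y')=F_2(g'y')\notin\OD_x\quad\text{for all generic }\langle g',y'\rangle\in V\times U.\tag{$*$}\]
Let $D$ be the set of generic points of $V$, and let $W=V^{-1}V$. As in Pettis's lemma, $W=D^{-1}D$: for $h\in W$, both $D$ and $Dh^{-1}$ are comeager in the nonempty open set $V\cap Vh^{-1}$, so they meet. By (T2), some $E_{WU}$-class is dense in a nonempty basic open set $U'\subseteq U$.

Fix $a\in\HOD_x$. Let $A_j=\{y'\colon a\in F_j(y')\}$, and let $R_j$ be the largest open set in which $A_j$ is comeager. For $g'\in D$, the sets $A_1$ and $g'^{-1}A_2$ agree on a comeager subset of $U$ by $(*)$. Hence $R_1$ and $g'^{-1}R_2$ agree \emph{everywhere} on $U$. If $y_1,y_2\in U$ and $y_2\in Wy_1$, then $g_1y_1=g_2y_2$ for some $g_1,g_2\in D$, and so
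\[y_1\in R_1\iff g_1y_1\in R_2\iff y_2\in R_1.\]
Thus the open set $R_1$ either contains the dense class or misses it. Accordingly, $A_1$ is comeager or meager in $U'$, so it contains all or none of the generic points of $U'$.

Since $a$ was arbitrary, $F_1$ is constant on the generic points of $U'$. Its value there is in $\OD_x$, contradicting $(*)$.
\end{proof}

\subsection{$\perp^0$ and $\perp^1$ consistency results}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Apply Proposition~\ref{sphere} with $d=1$ to all the lattices $\Lambda_\alpha$. It shows that the two maps in the proof of Theorem~\ref{main}(1) form a $\perp^1$-configuration, so that proof applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose that $A$ and $Y\setminus A$ are both nonmeager, and so thick in some open sets $U_1$ and $U_2$. The maps $\langle g,y\rangle\mapsto y$ and $\langle g,y\rangle\mapsto gy$ form a $\perp^0$-configuration by Proposition~\ref{turbulent}. By (T1), some pair has $y\in U_1$ and $gy\in U_2$. By Theorem~\ref{transfer}(2), some pair has $y\in A$ and $gy\notin A$. So $A$ is not invariant.
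\end{proof}

\section{Arity}
\label{arity}

\begin{definition}
Let $k\geq3$. Then $\perp^{<k}_x\bar y$ means that all proper subtuples of the $k$-tuple $\bar y$ are independent over $x$. That is, $y_a\ind{x}y_b$ for all disjoint nonempty index sets $a,b$ with $|a\cup b|<k$, where $y_a=\langle y_i\colon i\in a\rangle$.
\end{definition}

\noindent Property (I1) follows from monotonicity and the fact that $x\ind{x}y$ for all $y$ (Proposition~\ref{facts}(1)). For (I2), the only case to check is, up to symmetry, $i\in a$. Then $z\ind{xy_a}y_b$ by Proposition~\ref{facts}(5), and $y_az\ind{x}y_b$ by transitivity.

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $A_1,\dots,A_k\subseteq G$ be nonmeager, with $A_i$ thick in $U_i$. Let $h$ be any point of the open set $U_1\cdots U_k$, and put $Z=\{\bar g\in G^k\colon g_1\cdots g_k=h\}$. Deleting any one coordinate maps $Z$ homeomorphically onto $G^{k-1}$. So by Proposition~\ref{generic}, the coordinate projections of $Z$ form a $\perp^{<k}$-configuration. Theorem~\ref{transfer}(2) gives $h\in A_1\cdots A_k$.
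\end{proof}

\noindent In \cite{z2}, alternate factors of the product are inverted. This is equivalent, since inversion preserves category.

\section{Appendix: the axioms and their consequences}
\label{appendix}

\begin{definition}[\cite{z1}]
The \emph{geometric axiomatization} adds the following to ZF+DC. Every set is in some $\OD_x$; $\omega_1$ does not inject into $\R$; all sets of reals have the Baire property; and there is a relation $y\ind{x}z$ on sets of ordinals, definable without parameters and symmetric in $y,z$, which satisfies $x\ind{x}x$ and:
\begin{itemize}
\item (monotonicity) if $y\ind{x}z$ and $y'\in\OD_{xy}$, then $y'\ind{x}z$;
\item (transitivity) if $y\ind{x}z$ and $w\ind{xy}z$, then $yw\ind{x}z$;
\item (extension) each nonempty $\OD_x$ set of sets of ordinals has members $y,z$ with $y\ind{x}z$;
\item (product) if a pair $y\ind{x}z$ belongs to $A\in\OD_x$, then there are $\OD_x$ sets $B_1\ni y$ and $B_2\ni z$ such that all pairs $y'\ind{x}z'$ in $B_1\times B_2$ belong to $A$.
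\end{itemize}
\end{definition}

\noindent The next two propositions collect background which is essentially in \cite{z1,z2}. The proof of Proposition~\ref{facts}(2) is the one given in \cite{z2}.

\begin{proposition}
\label{facts}
\begin{enumerate}
\item For every $y$, each nonempty $\OD_x$ set $A$ of sets of ordinals has a member $z\ind{x}y$. Hence each nonempty $\OD_x$ set has an element in $\OD_{xz}$ for some $z\ind{x}y$.
\item If $L\in\OD_x$ is an Artinian lattice and $y\ind{x}z$, then $y\perp^L_xz$.
\item If $y\ind{x}z$, then $\OD_{xy}\cap\OD_{xz}=\OD_x$.
\item Every countable $\OD_x$ set is a subset of $\OD_x$.
\item If $z\ind{x}yw$, then $z\ind{xy}w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise let $B\in\OD_x$ be the set of counterexamples $y$ of least rank. Extension, applied to $\{yz\colon y\in B,\ z\in A\}$, gives $y_1z_1\ind{x}y_2z_2$. Then $z_1\ind{x}y_2$, a contradiction. For the second sentence, apply the first to the sets $z$ of least rank that define an element of the given set over $x$.

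(2) Let $F_1(y)\leq F_2(z)$, where $F_1,F_2$ are $\OD_x$ functions into $L$. The product axiom gives $\OD_x$ sets $B_1\ni y$ and $B_2\ni z$ such that the inequality holds for all independent pairs in $B_1\times B_2$. As $L$ is Artinian, there is a least element $v=F_2(z_1)\wedge\dots\wedge F_2(z_m)$ among the finite meets of values of $F_2$ on $B_2$. Then $v\in\OD_x$ and $v\leq F_2(z)$. The $\OD_x$ set $\{y'\in B_1\colon F_1(y')\not\leq v\}$ has no member independent from $z_1\dots z_m$, so it is empty by (1). Hence $F_1(y)\leq v$.

(3) If $a$ is in the intersection, apply (2) to $\{a\}\subseteq\{a\}$ in the lattice consisting of a large $V_\alpha$ and its finite subsets.

(4) By (1), there are $y\ind{x}z$ such that both $\OD_{xy}$ and $\OD_{xz}$ contain an enumeration of the set. Apply (3).

(5) Suppose not. The product axiom gives an $\OD_x$ set $B\ni yw$ such that $z\ind{xy'}w'$ fails whenever $y'w'\in B$ and $z\ind{x}y'w'$. By (1), choose $w'\ind{xy}z$ with $yw'\in B$. Since $y\ind{x}z$, transitivity gives $yw'\ind{x}z$. This contradicts the choice of $B$.
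\end{proof}

A Polish space in $\OD_x$ comes with an enumerated basis in $\OD_x$, and a point is identified with the set of indices of its basic neighborhoods. All subsets of Polish spaces have the Baire property. So an $\OD_x$ set containing a point generic over $x$ is comeager in some nonempty basic open set, and then it contains all generic points of that open set.

\begin{proposition}
\label{generic}
Let the Polish spaces below be in $\OD_x$.
\begin{enumerate}
\item The points generic over $x$ form a comeager set.
\item A pair $\langle y,z\rangle$ is generic over $x$ if and only if $y$ is generic over $x$ and $z$ is generic over $xy$.
\item Continuous open maps in $\OD_x$ preserve genericity over $x$.
\item If $y$ is generic over $xz$, then $y\ind{x}z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to show that well-ordered unions of meager sets are meager. Take a shortest counterexample, with union $M$. The relation ``$a$ enters the union no later than $b$'' has a meager section at each $b\in M$, so it is meager by the Kuratowski--Ulam theorem. This relation and its converse cover $M\times M$, a contradiction.

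(2) Use the Kuratowski--Ulam theorem in both directions. A meager $\OD_x$ set has a meager section at every generic $y$. Conversely, a meager $\OD_{xy}$ set is the section at $y$ of an $\OD_x$ set all of whose sections are meager.

(3) Under such maps, preimages of meager sets are meager.

(4) It suffices to show that the $\OD_{xz}$ set $I=\{y\colon y\ind{x}z\}$ is comeager. If it is not, there are a nonempty basic open set $U$ and closed nowhere dense sets $N_m$, $m\in\omega$, which cover $I\cap U$. Adding information to $z$ only shrinks $I$, so assume that $z$ defines the sequence $\langle N_m\rangle$.

By Proposition~\ref{facts}(1), $I$ meets every nonempty $\OD_x$ subset of the space. In particular, it contains a point $y\in U$ generic over $x$, say $y\in N_m$. The product axiom gives an $\OD_x$ set $B\ni y$ with $B\cap I\subseteq N_m$. Since $I$ meets every nonempty basic relatively open subset of $B$, and $N_m$ is closed, it follows that $B\subseteq N_m$. So $B$ is a meager $\OD_x$ set containing $y$, a contradiction.
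\end{proof}

\end{document}
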